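\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Double-Logarithmic Ergodic Theorem]{A Short Proof of the Double-Logarithmic Ergodic Theorem Along $\Omega(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loyd and Mondal that the double-logarithmic ergodic averages along $\Omega(n)$ converge almost everywhere for every $L^1$ function. The proof uses only Mertens' estimates and Birkhoff's theorem. It rests on one identity, which writes these averages in terms of ordinary Birkhoff sums. In particular, convergence holds at every point where the Birkhoff averages converge.
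\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega(n)$ for the number of primes, with repetitions, in the factorization of $n \in \N$. Bergelson and Richter \cite{BR} proved that in a uniquely ergodic system, the Ces\`aro averages of $f(T^{\Omega(n)}x)$ converge for every continuous $f$ and every point $x$. For measurable functions the situation is very different: Loyd \cite{Loyd} showed that $\Omega(n)$ is strong sweeping out, so that almost everywhere convergence fails even for indicator functions. Loyd and Mondal \cite{LM} then found that this failure persists for logarithmic averages, but disappears for double-logarithmic ones. The latter result, \cite[Theorem 1.2]{LM}, is the subject of this note.

\begin{theorem}[\cite{LM}]
\label{thm:main}
If $(X,\mu,T)$ is an ergodic system and $f \in L^1(\mu)$, then for $\mu$-almost every $x \in X$,
\[
    \lim_{N \to \infty} \frac{1}{\log\log N} \sum_{n=2}^N \frac{f(T^{\Omega(n)}x)}{n \log n} = \int f \, d\mu .
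\]
\end{theorem}

(The sum starts at $n=2$ because the weight is undefined at $n=1$.)

The proof in \cite{LM} has three stages. Bounded functions are treated using the Hardy--Ramanujan Theorem and the estimate of Gorodetsky, Lichtman, and Wong \cite{GLW} for Erd\H{o}s sums of almost primes. A maximal inequality for a truncation of the averages is then obtained from a bound of Erd\H{o}s \cite{Erdos35}, a covering argument, and Calder\'on transference. Finally, the remaining tail is controlled using the R\'enyi--Tur\'an Theorem and the Borel--Cantelli Lemma along sparse sequences of times. More recently, Bergelson, Reilly, and Richter \cite{BRR} gave another proof for $f \in L^\infty(\mu)$. Their method covers many other arithmetic functions; for $\Omega(n)$, it starts from the asymptotic formula of Erd\H{o}s \cite{Erdos48} for the number of integers with exactly $k$ prime factors.

The proof given here needs none of these tools, and it does not distinguish between bounded and unbounded functions. We deduce Theorem \ref{thm:main} from a statement about a single sequence.

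\begin{theorem}
\label{thm:sequence}
Let $a : \N \to \C$ be any sequence, not necessarily bounded, such that $\frac1k \sum_{j=1}^k a(j) \to L \in \C$. Then
\[
    \lim_{N \to \infty} \frac{1}{\log\log N} \sum_{n=2}^N \frac{a(\Omega(n))}{n \log n} = L .
\]
\end{theorem}

Theorem \ref{thm:sequence} holds because, up to a bounded error, the double-logarithmic sum of $a$ along $\Omega(n)$ is the logarithmic average along $\Omega(n)$ of the \emph{partial sums} of $a$.

\begin{prop}
\label{prop:identity}
Let $a : \N \to \C$ and set $S(k) := \sum_{j=1}^k a(j)$, with $S(0) := 0$. Suppose $|S(k)| \leq Mk$ for all $k$. Then for every integer $N \geq 2$,
\[
    \sum_{n=2}^N \frac{a(\Omega(n))}{n \log n} = \frac{1}{\log N} \sum_{n=2}^N \frac{S(\Omega(n))}{n} + O(M),
\]
where the implied constant is absolute.
\end{prop}

To prove Proposition \ref{prop:identity}, we pass the weight $1/(n \log n)$ of each $n$ down to the integers $n/p$, giving each prime factor $p$ a share proportional to $\log p$. This lowers $\Omega$ by exactly one and, apart from a boundary term, nearly reproduces the original weights. The near-invariance of $1/(n\log n)$ under such a redistribution is the central idea in the work of Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao \cite{ABL} on primitive sets, and we take it from there. Lemma \ref{lem:inner} below is a variant of their Lemma 3.3(i), with primes in place of prime powers. What we add is to test the redistribution against the partial sums $S(\Omega(n))$, so that the shift in $\Omega$ produces $a(\Omega(n))$ and the boundary term becomes the main term.

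Although the proof of Theorem \ref{thm:main} requires no new maximal inequality, Proposition \ref{prop:identity} supplies one in pointwise form.

\begin{corollary}
\label{cor:maximal}
There is an absolute constant $C$ such that for every measure-preserving system $(X,\mu,T)$, every $f : X \to \C$, and every $x \in X$,
\[
    \sup_{N \geq 3} \Big| \frac{1}{\log\log N} \sum_{n=2}^N \frac{f(T^{\Omega(n)}x)}{n \log n} \Big|
    \leq C \sup_{k \geq 1} \Big| \frac1k \sum_{j=1}^k f(T^j x) \Big| .
\]
\end{corollary}

Applied to $|f|$ and combined with the classical maximal ergodic theorem, this recovers the weak type $(1,1)$ bound of \cite[Proposition 1.4]{LM}, with the truncation removed.

\section{Background and Notation}
\label{sec:background}

\subsection{Measure-preserving systems}
A \emph{measure-preserving system} $(X,\mu,T)$ consists of a probability space and a measurable map $T : X \to X$ preserving $\mu$. It is \emph{ergodic} if every invariant measurable set has measure $0$ or $1$. We assume neither invertibility nor any topological structure. Birkhoff's theorem (see for instance \cite[Theorem 1.14]{Walters}) says that if the system is ergodic and $f \in L^1(\mu)$, then
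\begin{equation}
\label{eqn:birkhoff}
    \lim_{k \to \infty} \frac1k \sum_{j=1}^k f(T^j x) = \int f \, d\mu
\end{equation}
for $\mu$-almost every $x \in X$.

\subsection{Sums over primes}
The letter $p$ always denotes a prime, and $v_p(n)$ is the exponent of $p$ in $n$. Thus
\[
    \Omega(n) = \sum_{p \mid n} v_p(n) \qquad \text{and} \qquad \log n = \sum_{p \mid n} v_p(n) \log p .
\]
All constants implied by $O(\cdot)$ and $\ll$ are absolute. We use the two elementary estimates of Mertens (see for instance \cite[Theorem 2.7]{MV}):
\begin{align}
    \label{eqn:mertens1}
    \sum_{p \leq t} \frac{\log p}{p} &= \log t + O(1) && (t \geq 1), \\
    \label{eqn:mertens2}
    \sum_{p \leq t} \frac{1}{p} &= \log\log t + O(1) && (t \geq 2).
\end{align}

\section{Two Estimates Involving $\Omega(n)$}
\label{sec:estimates}

The first lemma computes the weight that an integer $m$ receives from its multiples $mp \leq N$.

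\begin{lemma}
\label{lem:inner}
For integers $2 \leq m \leq N$,
\[
    \sum_{p \leq N/m} \frac{v_p(mp) \log p}{p \log^2(mp)}
    = \frac{1}{\log m} - \frac{1}{\log N} + O\Big( \frac{\Omega(m)}{\log^2 m} \Big).
\]
\end{lemma}

\begin{proof}
Write $v_p(mp) = v_p(m) + 1$. Since $\log p \leq p$, the terms $v_p(m)$ contribute at most $\Omega(m)/\log^2 m$. For the rest, set $y := N/m$, $g(t) := 1/\log^2(mt)$, and $R(t) := \sum_{p \leq t} (\log p)/p - \log t$. By partial summation,
\[
    \sum_{p \leq y} \frac{\log p}{p} \, g(p) = \int_1^y \frac{g(t)}{t} \, dt + R(y) g(y) - \int_1^y R(t) g'(t) \, dt .
\]
The first integral equals $1/\log m - 1/\log N$. Since $R$ is bounded by Equation \eqref{eqn:mertens1} and $g$ is positive and decreasing, the other two terms are $O(g(1)) = O(1/\log^2 m)$.
\end{proof}

The second lemma allows us to sum the errors.

\begin{lemma}
\label{lem:summable}
The series $\displaystyle \sum_{m \geq 2} \frac{\Omega(m)^2}{m \log^2 m}$ converges.
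\end{lemma}

\begin{proof}
Since $k^2 \ll (3/2)^k$, Equation \eqref{eqn:mertens2} gives, for $t \geq 2$,
\[
    \sum_{m \leq t} \frac{\Omega(m)^2}{m} \ll \sum_{m \leq t} \frac{(3/2)^{\Omega(m)}}{m}
    \leq \prod_{p \leq t} \Big( 1 - \frac{3}{2p} \Big)^{-1} \ll (\log t)^{3/2}.
\]
Writing $1/\log^2 m = 2\int_m^\infty dt/(t \log^3 t)$ and exchanging the sum and the integral, we bound the series by a constant multiple of $\int_2^\infty dt/(t (\log t)^{3/2})$, which is finite.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first derive the theorems and the corollary from Proposition \ref{prop:identity}, which is proved in Section \ref{subsec:identity}. Applying the proposition to the constant sequence $1$, whose partial sums are $S(k) = k$, gives
\begin{equation}
\label{eqn:mass}
    \frac{1}{\log N} \sum_{n=2}^N \frac{\Omega(n)}{n} = \sum_{n=2}^N \frac{1}{n \log n} + O(1) = \log\log N + O(1).
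\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sequence}]
Let $S(k) := \sum_{j=1}^k a(j)$ and let $0 < \varepsilon < 1$. Since $S(k)/k \to L$, the number $M := \sup_{k \geq 1} |S(k)|/k$ is finite, $|L| \leq M$, and there is a constant $C_\varepsilon$ such that
\[
    |S(k) - Lk| \leq \varepsilon k + C_\varepsilon \qquad \text{for all } k.
\]
Insert this into the right-hand side of Proposition \ref{prop:identity}. By Equation \eqref{eqn:mass} and the bound $\sum_{n=2}^N 1/n \leq \log N$,
\[
    \Big| \sum_{n=2}^N \frac{a(\Omega(n))}{n \log n} - L \log\log N \Big|
    \leq \varepsilon \log\log N + C_\varepsilon + O(M+1).
\]
Divide by $\log\log N$, let $N \to \infty$, and then let $\varepsilon \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At each point $x$ where Equation \eqref{eqn:birkhoff} holds, apply Theorem \ref{thm:sequence} to $a(k) := f(T^k x)$.
\end{proof}

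\begin{proof}[Proof of Corollary \ref{cor:maximal}]
Let $a(k) := f(T^k x)$ and let $M$ be the supremum on the right-hand side, which we may assume finite. By Proposition \ref{prop:identity} and Equation \eqref{eqn:mass}, the sum on the left-hand side has absolute value at most $M \log\log N + O(M)$. This is $O(M \log\log N)$ for $N \geq 3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:identity}}
\label{subsec:identity}

We expand $\log n = \sum_{p \mid n} v_p(n) \log p$ and write $n = mp$, so that $\Omega(n) - 1 = \Omega(m)$. The terms with $m=1$ vanish because $S(0) = 0$. Hence
\begin{align*}
    \sum_{n=2}^N \frac{S(\Omega(n)-1)}{n \log n}
    &= \sum_{n=2}^N \frac{S(\Omega(n)-1)}{n \log^2 n} \sum_{p \mid n} v_p(n) \log p \\
    &= \sum_{m=2}^N \frac{S(\Omega(m))}{m} \sum_{p \leq N/m} \frac{v_p(mp) \log p}{p \log^2(mp)} \\
    &= \sum_{m=2}^N \frac{S(\Omega(m))}{m \log m} - \frac{1}{\log N} \sum_{m=2}^N \frac{S(\Omega(m))}{m}
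       + O\Big( M \sum_{m=2}^N \frac{\Omega(m)^2}{m \log^2 m} \Big),
\end{align*}
where the last line uses Lemma \ref{lem:inner} and $|S(\Omega(m))| \leq M \Omega(m)$. The error term is $O(M)$ by Lemma \ref{lem:summable}. Since $S(\Omega(n)) - S(\Omega(n)-1) = a(\Omega(n))$, rearranging gives the proposition. \qed

\begin{remark}
Ergodicity is used only to identify the limit in Equation \eqref{eqn:birkhoff}. In an arbitrary measure-preserving system, the same argument shows that the averages in Theorem \ref{thm:main} converge almost everywhere to the conditional expectation of $f$ on the invariant $\sigma$-algebra.
\end{remark}

\end{document}
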